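\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}

\title[Sufficiently regular covering spaces]
{Compactifying sufficiently regular covering spaces without the
Seifert fiber space theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\ensuremath{\mathbf{R}}}
\newcommand{\Z}{\ensuremath{\mathbf{Z}}}
\newcommand{\Q}{\ensuremath{\mathbf{Q}}}
\newcommand{\ZZ}{\ensuremath{\mathbf{Z}\oplus\mathbf{Z}}}
\newcommand{\pirr}{$\mathbf{P}^2$-irreducible}
\newcommand{\bd}{\partial}
\newcommand{\Mt}{\ensuremath{\widetilde{M}}}
\newcommand{\Gh}{\ensuremath{\widehat{\Gamma}}}

\begin{document}

\begin{abstract}
A theorem of Myers describes those covering spaces of a compact, \pirr\
3-manifold which have a non-trivial, finitely generated fundamental group
and infinitely many covering translations. This paper gives a simpler proof
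of that theorem. Earlier arguments deal with torsion groups of covering
translations by appealing to the Seifert fiber space theorem or to
geometrization. Here they are treated directly, by using simplicial chains
to order a central extension of the group.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{manifold compactification} of a 3-manifold $V$ is a compact
3-manifold $W$ together with an embedding of $V$ onto the complement of a
closed subset of $\bd W$. When one exists, $V$ is called \textit{almost
compact}. Simon \cite{Si} conjectured that a covering space of a compact,
\pirr\ 3-manifold is almost compact as soon as its fundamental group is
finitely generated. The case of the group \ZZ\ was settled by 1989
\cite{Si}, \cite{Ja}, \cite{HRS}. The general case was eventually deduced
from geometrization and the tameness theorem of Agol \cite{Ag} and
Calegari and Gabai \cite{CG}; see \cite{Ca}, \cite{Gi}.

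Before those results were available Myers \cite{My} studied coverings $p$
for which the group $Aut(p)$ of covering translations is infinite. If $p$
corresponds to the subgroup $H$, with normalizer $N(H)$, then
$Aut(p)\cong N(H)/H$. He proved the following.

\begin{thm}[Myers]
Suppose that $M$ is a compact, connected, \pirr\ 3-manifold and that
$p:\Mt\to M$ is the covering determined by a finitely generated subgroup
$H\neq1$ of $\pi_1(M)$. If $Aut(p)$ is infinite, then (1) or (2) is true.
\begin{enumerate}
\item There are a compact, connected surface $F$, an $F$-bundle $E$ over
$S^1$, and a commutative diagram
\[ \begin{CD}
\Mt @>\widetilde{h}>> F\times\R @>\ell>> F\times[0,1] \\
@VqVV @VVsV \\
M^* @>h>> E \\
@VrVV \\
M
\end{CD} \]
such that $p=r\circ q$, the maps $q$ and $s$ are infinite cyclic coverings,
$h_*q_*\pi_1(\Mt)=\pi_1(F)=s_*\pi_1(F\times\R)$, and $\ell$ is the standard
embedding onto $F\times(0,1)$. The pairs $(E,h)$ and
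$(F\times[0,1],\ell\circ\widetilde{h})$ are manifold compactifications of
$M^*$ and \Mt. In particular $H\cong\pi_1(F)$. There are two possibilities.
\begin{enumerate}
\item $M^*$ is compact, $r$ has finite degree, and $h$ and $\widetilde{h}$
are homeomorphisms, so that $E$ finitely covers $M$.
\item $M^*$ is not compact, $r$ has infinite degree, $H$ is free, and
$r_*\pi_1(M^*)$ contains a subgroup $A\cong\ZZ$ for which one of the
following is true.
\begin{enumerate}
\item No conjugate of $A$ lies in the fundamental group of an
incompressible component of $\bd M$.
\item Some conjugate of $A$ does, and $H$ is an infinite cyclic subgroup
of $A$.
\end{enumerate}
\end{enumerate}
\item $H\cong\Z$, the group $N(H)$ embeds in \Q, and $Aut(p)$ is an infinite
torsion group. Neither $N(H)$ nor $Aut(p)$ is finitely generated.
\end{enumerate}
\end{thm}

The deepest ingredient of the proof in \cite{My} is used to show that
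$Aut(p)$ is not a finitely generated infinite torsion group. That proof
produces a compact 3-manifold whose group has an infinite cyclic normal
subgroup and concludes that it is Seifert fibered. As the manifold may be
closed and non-Haken, this is the full Seifert fiber space theorem, due to
Scott, Mess, Tukia, Gabai \cite{Ga}, and Casson and Jungreis \cite{CJ};
see \cite{Pr} for its history.

The proof given here needs neither that theorem nor geometrization. It also
dispenses with the results on normal subgroups from \cite{HJ}, \cite{Sc2},
and \cite{EJ}, and with the product theorems of Waldhausen and Heil, all of
which are used in \cite{My}. Section 2 treats the case in which $Aut(p)$
has an element of infinite order. It follows the outline of \cite{My}, but
handles tori and Klein bottles together and never identifies the ends of
$M^*$ as products. Section 3 treats the torsion case and contains the main
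new argument. It is longer than its counterpart in \cite{My} because it
proves what is quoted there, using little more than compact cores and
Poincar\'e duality.

The idea is easiest to see in $\R^2\times S^1$. Pairwise disjoint annuli of
the form $(\text{ray})\times S^1$ are cyclically ordered, and a cyclically
ordered torsion group is abelian. We build a 2-chain along a geodesic ray
to play the part of such an annulus, and obtain the order from the signs of
the 3-chains lying between it and its translates.

The closest earlier work is that of Bowditch \cite{Bo}, whose proof of the
Seifert fiber space theorem also has to exclude torsion groups and uses
winding and rotation numbers in a coarse plane. The central extension in
Lemma 4 is a relative of those rotation numbers. Other treatments of coarse
planes are in \cite{Me}, \cite{Ma}, and \cite{KK}. Cutting a
codimension-one chain along level sets is a standard device, and the form
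used in Lemma 3 is a simplicial version of Thurston's observation
\cite{Th} that a surface representing $n$ times a class falls into $n$
parts. The facts about ordered groups are classical.

We quote the following four results, each of which is also used in
\cite{My}. Here $M$ is as in Theorem 1, so $\pi_1(M)$ is infinite, and
$M_B$ denotes the covering space corresponding to a subgroup $B$.

\begin{itemize}
\item[(A)] Each $M_B$ is \pirr\ and aspherical, and $\pi_1(M)$ is
torsion-free \cite{MSY}, \cite{Ep}, \cite{He}. If $B\neq1$ is finitely
generated, then the interior of $M_B$ contains a \textit{core}, that is, a
compact, \pirr\ 3-manifold $C$ whose inclusion is a homotopy equivalence.
(Add 3-balls to the submanifold given by \cite{Sc1}.)
\item[(B)] If $E$ is a compact, connected, \pirr\ 3-manifold and an
epimorphism $\pi_1(E)\to\Z$ has finitely generated, torsion-free kernel,
then $E$ fibers over $S^1$, and the kernel is the fundamental group of the
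fiber \cite{St}.
\item[(C)] A connected, \pirr\ 3-manifold $W$ is almost compact if and only
if, for every compact polyhedron $P\subset W$, each component of $W-P$ has
finitely generated fundamental group \cite{Tu}.
\item[(D)] If $B\cong\ZZ$, then $M_B$ is almost compact. See \cite{Si},
\cite{Ja} for $\bd M\neq\emptyset$ and \cite{HRS} for $\bd M=\emptyset$.
\end{itemize}

In (A), van Kampen's theorem shows that each component $X$ of the closure
of $M_B-C$ meets $C$ in a single component $S$ of $\bd C$, and that
$\pi_1(S)\to\pi_1(X)$ is an isomorphism if $\bd C$ is incompressible.
Result (D) is used once, for the same purpose as in \cite{My}. Section 3
uses only (A).

\section{The case of a translation of infinite order}

\begin{lem}
Conclusion (1) is true whenever some $\varphi\in Aut(p)$ has infinite order.
\end{lem}

\begin{proof}
Put $M^*=\Mt/\langle\varphi\rangle$, with covering maps $q:\Mt\to M^*$ and
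$r:M^*\to M$. Regard $G=\pi_1(M^*)$ as a subgroup of $\pi_1(M)$, so that
$G/H\cong\Z$. If $M^*$ is compact, then (B) gives (1)(a) with $E=M^*$.
Assume from now on that it is not, so that $r$ has infinite degree.

We first check the criterion (C) for $M^*$. By (B) a core $C$ of $M^*$ is a
surface bundle whose fiber has group $H\neq1$. Thus $\bd C$ consists of
incompressible tori and Klein bottles. Shrinking a compact polyhedron $P$
changes its complement, up to homotopy, by the addition of finitely many
cells, so we may assume that $P\supset C$. A component $U$ of $M^*-P$ then
lies in a component $X$ of the closure of $M^*-C$. Choose $B\cong\ZZ$ of
finite index in $\pi_1(X)=\pi_1(X\cap C)$. The covering $M_B\to M^*$
restricts to a finite covering $X_B\to X$ for some $X_B\subset M_B$. The
preimage $P_B$ of $P\cap X$ in $X_B$ is compact and contains the frontier
of $X_B$. Hence some component of $M_B-P_B$ finitely covers $U$. By (D) and
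(C) this component has finitely generated fundamental group, and therefore
so does $U$.

Thus $M^*$ has a manifold compactification $(E,h)$, say with $h(M^*)=E-L$.
The manifold $E$ has the same interior as $M^*$, so by (B) it is a bundle
with fiber $F$, where $\pi_1(F)=H$. Lifting $h$ to the infinite cyclic
coverings gives an embedding $\widetilde{h}$ onto $(F\times\R)-s^{-1}(L)$.
The image of $\ell\circ\widetilde{h}$ is open in $F\times[0,1]$ and
contains its interior, so we have the required diagram. Since
$L\neq\emptyset$, the surface $F$ has boundary and $H$ is free.

It remains to choose $A$. If $H$ is cyclic, let $t\in G$ generate $G/H$.
Then $A=\langle H,t^2\rangle\cong\ZZ$ contains $H$, so (i) or (ii) is true.

If $H$ is not cyclic, take a component $S$ of $\bd E$ which meets $L$, and
let $A\cong\ZZ$ be a subgroup of $\pi_1(S)$. Suppose (i) fails. Then
$\bd M_A$ has a component with fundamental group $A$, necessarily a torus.
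The corresponding covering space $E_A$ of $E$ therefore has two boundary
tori which carry its fundamental group: this one, which misses the
preimage of $L$, and one covering $S$, which meets it. Both represent the
generator of $H_2(E_A;\Z/2)=\Z/2$. Their sum thus bounds a finite mod 2
chain, which can only be the whole of $E_A$. So $E_A$ is compact and $A$
has finite index in $G$. This makes the free group $H$ virtually abelian,
hence cyclic, a contradiction.
\end{proof}

\section{The case of a torsion group}

In Lemmas 2--4 the manifold $M$ is oriented and $(H,N)$ is a
\textit{torsion pair}. By this we mean that
$H\lhd N\leq\pi_1(M)$, that $H$ is non-trivial and finitely generated, and
that $\Gamma=N/H$ is an infinite torsion group. Then $\Gamma$ acts freely
and properly, preserving orientation, on the non-compact manifold $V=M_H$.

Triangulate $M$, and hence all its covering spaces. Chains are simplicial,
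have integer coefficients, and may be infinite, but $H_*$ and the word
``bounds'' refer to finite chains. Let $|c|$ be the sum of the absolute
values of the coefficients of $c$. Call $c'$ a \textit{piece} of $c$ if
each coefficient of $c'$ lies between $0$ and the corresponding coefficient
of $c$, inclusive. A 3-chain $f$ is an integer-valued function on the
tetrahedra, and $\bd f$ records its jumps across triangles. It follows
that if $f^+=\max(f,0)$, then $\bd f^+$ is a piece of $\bd f$.

\begin{lem}
\begin{itemize}
\item[(a)] The subgroup $\Gamma_0$ of $\Gamma$ acting trivially on $H_*(V)$
has finite index. Also $H_1(V)\neq0$ and $H_2(V)=0$.
\item[(b)] If $\Gamma$ has arbitrarily large finite subgroups, then $H$ is
cyclic.
\item[(c)] If $N$ is finitely generated, then $V/\Gamma$ is a closed
manifold.
\end{itemize}
\end{lem}

\begin{proof}
(a) A core $C$ of $V$ has non-empty boundary containing no sphere, so
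$H_1(V)\neq0$. The group $H_*(V)$ is finitely generated, so every torsion
group of its automorphisms is finite. Hence $\Gamma_0$ has finite index.

Suppose $H_2(V)\neq0$, and let $c$ be a finite, non-bounding 2-cycle with
$|c|$ least. Its only pieces which are cycles are $0$ and $c$. For
$g\in\Gamma_0$ there is a unique finite 3-chain $f_g$ with
$\bd f_g=gc-c$. Since $f_{gg'}=f_g+gf_{g'}$, the sum of the coefficients of
$f_g$ defines a homomorphism $\Gamma_0\to\Z$, which must vanish. Now choose
$g$ so that $c$ and $gc$ have disjoint supports. The cycle $\bd f_g^+$ is
a piece of $gc-c$, so it is $0$, $-c$, $gc$, or $gc-c$. The middle two do
not bound. Thus $f_g^+$ is $0$ or $f_g$, and the non-zero chain $f_g$ has
all its coefficients of one sign, a contradiction.

(b) A subgroup of order $n$ in $\Gamma$ corresponds to a group containing
$H$ with index $n$. Comparing the cores of these two groups shows that $n$
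divides $\chi(C)$. Hence $\chi(C)=0$ and $\bd C$ consists of tori. If one
of them is compressible, then $C$ is a solid torus and we are done.
Otherwise choose $g\in\Gamma$ with $gC\cap C=\emptyset$. The component $X$
of the closure of $V-C$ which contains $gC$ carries all of $\pi_1(V)$.
Thus $H\cong\pi_1(X\cap C)\cong\ZZ$, contrary to $H_2(V)=0$.

(c) Let $R$ be a core of $V/\Gamma$. Its preimage $\widetilde{R}$ includes
into $V$ by a homotopy equivalence. If $\bd R\neq\emptyset$, it contains
two oriented simple closed curves which cross exactly once. Because
$\Gamma$ is a torsion group, the components of their preimages are
circles. Choose one over each curve, $\alpha$ and $\beta$, so that they
meet. All their crossings have the same sign, so $\alpha\cdot\beta\neq0$.
Choose $g\in\Gamma_0$ with $g\alpha$ disjoint from $\beta$, and then
$g'\in\Gamma_0$ with $g'\beta$ disjoint from $\alpha\cup g\alpha$. The
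cycles $\alpha-g\alpha$ and $\beta-g'\beta$ in $\bd\widetilde{R}$ have
intersection number $\alpha\cdot\beta$. This is impossible, since both
bound in $\widetilde{R}$. So $R$ is closed and equals $V/\Gamma$.
\end{proof}

For the next two lemmas suppose also that \textit{$N$ is finitely
generated and $\Gamma$ acts trivially on $H_1(V)$}. Then $V$ has no
boundary and finitely many orbits of simplices. Let $d$ be the path metric
on its 1-skeleton, and fix a vertex $o$.

Fix a non-zero class in $H_1(V)$, taking a generator if $H$ is cyclic. By
making choices on orbit representatives, assign equivariantly to each
vertex $v$ a finite 1-cycle $a_v$ in this class, and to each oriented edge
$\epsilon$ from $v$ to $w$ a finite 2-chain $b_\epsilon$ with
$\bd b_\epsilon=a_v-a_w$. There is an integer $\kappa$ such that always
$|b_\epsilon|\leq\kappa$ and the vertices of $b_\epsilon$ lie within
distance $\kappa$ of $v$. For an edge path $\gamma$ let $b(\gamma)$ be the
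sum of the $b_\epsilon$ along it.

\begin{lem}
The finite subgroups of $\Gamma$ which have infinite normalizer are of
bounded order.
\end{lem}

\begin{proof}
By Lemma 2(b) we may assume that $H$ is cyclic. Let $\Phi$ be such a
subgroup, of order $n$, and let $\pi:V\to V'=V/\Phi$ be the projection.
The group $\pi_1(V')$ is torsion-free and contains $H$ with index $n$, so
it is infinite cyclic. Thus $H_2(V')=0$, and $\pi a_o=ne+\bd u$ for finite
chains $e$ and $u$, where $e$ is a cycle generating $H_1(V')$.

Let $g$ normalize $\Phi$, so that it acts on $V'$. Let $\gamma$ be a
geodesic from $o$ to $go$, of length $D$. The chain
$c=\pi b(\gamma)-u+gu$ satisfies
\[ \bd c=n(e-ge), \qquad |c|\leq\kappa D+2|u|. \]
Since $H_1(V')$ is torsion-free, $e-ge=\bd c'$ for a finite chain $c'$.
Since $H_2(V')=0$, we have $c=nc'+\bd f$ for a finite chain $f$. Put
\[ c_k=c'+\bd\left\lfloor\frac{f+k}{n}\right\rfloor,
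\qquad k=0,\dots,n-1. \]
These are finite chains with boundary $e-ge$. Their sum is $c$, because
$\sum_k\lfloor(x+k)/n\rfloor=x$ for every integer $x$. On a triangle where
$c'$ has coefficient $m$ and $f$ has the values $x$ and $y$ on the two
sides, the coefficients of $c$ and $c_k$ are
\[ (nm+x)-y \qquad\text{and}\qquad
\left\lfloor\frac{nm+x+k}{n}\right\rfloor-
\left\lfloor\frac{y+k}{n}\right\rfloor. \]
The second is zero or has the sign of the first. Hence $|c|=\sum_k|c_k|$.

As $e$ does not bound, some component of the support of $c_k$ meets both
$e$ and $ge$. So $|c_k|$ is at least the distance between them, which is
at least $D-D_0$ for a constant $D_0$ independent of $g$. Therefore
$n(D-D_0)\leq\kappa D+2|u|$. The normalizer is infinite, so $D$ can be made
arbitrarily large, and $n\leq\kappa$.
\end{proof}

\begin{lem}
Some non-trivial element of $\Gamma$ has infinite centralizer.
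\end{lem}

\begin{proof}
Suppose not. Write $x\approx y$ when the chain $x-y$ is finite.

\smallskip
\textit{Step 1. There is a 2-chain $c$ with the following properties.
\begin{itemize}
\item[($\alpha$)] $\bd c$ is finite and does not bound. In particular $c$
is infinite.
\item[($\beta$)] For $g\neq1$ the supports of $c$ and $gc$ have compact
intersection.
\item[($\gamma$)] If $c'$ is a piece of $c$ with finite boundary, then
$c'\approx0$ or $c'\approx c$.
\end{itemize}}

Let $\rho$ be a geodesic ray with vertices $o=v_0,v_1,\dots$. The sum
$b(\rho)$ is locally finite and has boundary $a_o$. It satisfies
($\beta$). For otherwise $d(v_i,gv_j)\leq2\kappa$ for infinitely many pairs
$(i,j)$. For these $|i-j|\leq2\kappa+d(o,go)$, so $d(v_j,gv_j)$ is bounded
for infinitely many $j$. Infinitely many of these $v_j$ lie in one orbit,
say $v_j=g_jv$. The elements $g_j^{-1}gg_j$ move $v$ a bounded distance, so
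infinitely many of them coincide, and $g$ has infinite centralizer.

By Zorn's lemma there is a minimal piece $c_0$ of $b(\rho)$ with boundary
$a_o$. No non-zero piece of $c_0$ is a cycle. Define the \textit{level} of
a triangle to be its distance from $o$. The levels of adjacent triangles
differ by at most one. An infinite piece of $c_0$ with finite boundary has
a triangle on every sufficiently high level, since otherwise its part
above a high empty level would be a non-zero cycle. But the part of
$b(\rho)$ on any one level has norm at most $\kappa(2\kappa+1)$. So we can
write $c_0$ as a sum of as many infinite pieces with finite boundary as
possible. Each summand satisfies ($\beta$) and ($\gamma$), and at least one
satisfies ($\alpha$).

\smallskip
\textit{Step 2. A central extension.}
Let \Gh\ consist of the pairs $(g,f)$, where $g\in\Gamma$, $f$ is a 3-chain
taken modulo finite chains, and $\bd f\approx gc-c$. It is a group, with
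\[ (g,f)(g',f')=(gg',f+gf'),\qquad (g,f)^{-1}=(g^{-1},-g^{-1}f). \]
Since $H_2(V)=0$, a 3-chain with finite boundary differs from a constant by
a finite chain. The kernel of $\Gh\to\Gamma$ thus consists of the
constants, and is central.

This map is onto. Indeed, given $g$, choose a finite chain $b$ with
$\bd b=g\bd c-\bd c$. The cycle $gc-c-b$ has a class $\eta(g)$ in the
locally finite homology group $H_2^{lf}(V)$. It does not depend on $b$,
because $H_2(V)=0$, and $\eta(gg')=\eta(g)+g\eta(g')$. By Poincar\'e
duality $H_2^{lf}(V)\cong\mathrm{Hom}(H_1(V),\Z)$, a torsion-free group on
which $\Gamma$ acts trivially. So $\eta$ is a homomorphism, and it
vanishes. Hence $gc-c-b=\bd f$ for some $f$.

\smallskip
\textit{Step 3. If $(g,f)\in\Gh$, then $f\geq0$ almost everywhere or
$f\leq0$ almost everywhere.}
Here ``almost everywhere'' means on all but finitely many tetrahedra. The
claim is clear if $g=1$. Otherwise, since $\bd f^+$ is a piece of $\bd f$,
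property ($\beta$) gives $\bd f^+\approx c''-c'$, where $c'$ is a piece of
$c$ and $c''$ is a piece of $gc$. Then $\bd c'\approx\bd c''$, so by
($\beta$) both of these boundaries are finite. By ($\gamma$),
\[ \bd f^+\approx0,\quad -c,\quad gc,\quad\text{or}\quad gc-c. \]
In the middle two cases $\bd c$ would bound, contrary to ($\alpha$). In the
other two, $f^+$ or $f-f^+$ has finite boundary and so is constant almost
everywhere. This proves the claim.

\smallskip
\textit{Step 4. \Gh\ is abelian.}
Let $\Pi$ be the set of $(g,f)$ with $f\geq0$ almost everywhere. It is
closed under products, and $\Pi\cup\Pi^{-1}=\Gh$ by Step 3. An element of
$\Pi\cap\Pi^{-1}$ has $f\approx0$, hence $gc\approx c$, hence $g=1$ by
($\alpha$) and ($\beta$). So $\Pi$ is the set of non-negative elements of
a left-invariant total order on \Gh.

Since $\Gamma$ is a torsion group, each $x\in\Gh$ has a central power
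$x^n$ with $n\geq1$. Any conjugate $y$ of $x$ satisfies $y^n=x^n$, and so
has the same sign as $x$. Thus $\Pi$ is invariant under conjugation, and
the order is also right-invariant. But then $x<y$ implies $x^n<y^n$, and
likewise with $x$ and $y$ exchanged. So $y=x$.

It follows that the infinite group $\Gamma$ is abelian, contrary to our
supposition.
\end{proof}

We return to the hypotheses of Theorem 1.

\begin{lem}
Conclusion (2) is true whenever $Aut(p)$ is a torsion group.
\end{lem}

\begin{proof}
It is enough to show that $N(H)$ is locally cyclic. For then $H\cong\Z$,
the torsion-free group $N(H)$ embeds in \Q, and neither the infinite
abelian torsion group $N(H)/H$ nor $N(H)$ can be finitely generated. A
torsion-free, virtually cyclic group is cyclic, so we may pass to the
orientable double cover if necessary. We therefore assume that $M$ is
oriented and show that $N$ is locally cyclic for every torsion pair
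$(H,N)$.

If $\Gamma=N/H$ is locally finite, then $H$ is cyclic by Lemma 2(b). Every
finitely generated subgroup of $N$ is then virtually cyclic, and hence
cyclic, as required.

Suppose that $\Gamma$ is not locally finite. After shrinking $N$ we may
assume that it is finitely generated and, by Lemma 2(a), that $\Gamma$
acts trivially on $H_1(V)$. By Lemma 3 there is a finite subgroup $\Phi$
of $\Gamma$, possibly trivial, of greatest order among those with infinite
normalizer. Let $\Delta$ be its normalizer. If $\Delta$ were locally
finite, it would be abelian by the previous paragraph. It would then
contain arbitrarily large finite subgroups with infinite normalizer,
contrary to Lemma 3. So $\Delta$ has an infinite, finitely generated
subgroup $\Delta_0$ containing $\Phi$.

The preimages of $\Phi$ and $\Delta_0$ in $N$ form a torsion pair of
finitely generated groups with quotient $\Delta_0/\Phi$. Every non-trivial
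$x\in\Delta_0/\Phi$ has finite centralizer, for otherwise the preimage of
$\langle x\rangle$ in $\Delta_0$ would contradict the choice of $\Phi$.
This remains so in the subgroup of finite index given by Lemma 2(a), and
that contradicts Lemma 4.
\end{proof}

Lemmas 1 and 5 together prove Theorem 1.

\end{document}
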